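\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Optimal Convergence Rate for Kinetic Equations without Geometric Control via Weak Poincar\'e Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract}.
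We consider linear kinetic equations on the torus whose collision operator is multiplied by a weight $\sigma(x)$ that may vanish outside a small ball. Without the geometric control condition, the $L^2$-distance to equilibrium for bounded data can be as large as $t^{-1/2}$, and this has been expected to be the true rate. We prove the matching upper bound for the linear Boltzmann equation with any bounded weight that is bounded below on a ball. For the kinetic Fokker--Planck equation we prove it for smooth weights, for weights depending on one coordinate, and for indicator functions of $C^2$ domains. For the remaining bounded weights we obtain the rate $t^{-1/3}$. The proofs rest on weak Poincar\'e inequalities for the solution operator at a large time.
\end{abstract}

{\small\textbf{Keywords:} weak hypocoercivity, geometric control, degenerate linear Boltzmann equation, kinetic Fokker--Planck equation, convergence rate}

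\section{Introduction and main results}

The hypocoercivity theory of Villani \cite{V} and of Dolbeault, Mouhot and Schmeiser \cite{DMS} derives exponential decay from Poincar\'e inequalities. Grothaus and Wang \cite{GW} replaced these by the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW}, which allow an error proportional to the squared oscillation and lead to slower rates. Bertram and Grothaus \cite{BG} extended this to uniformly elliptic, velocity-dependent diffusion coefficients. We apply the same idea when the dissipation depends on the position and is absent from most of the domain.

Let $\T^d=\R^d/\Z^d$ with $d\ge1$, let $E=\T^d\times\R^d$, and let $\mu=dx\otimes\gamma$ for a probability measure $\gamma$ on $\R^d$. We study
\begin{equation}\label{eq}
\partial_tg=Lg,\qquad L=\sigma(x)\cS-A,\qquad A=v\cdot\nabla_x,
\end{equation}
where $\cS$ is a collision operator of one of two types.

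\begin{ass}[B]
The measure $\gamma$ is the standard Gaussian, or uniform on the unit ball, or (for $d\ge2$) uniform on the unit sphere, and
\[
\cS g(v)=\int\kappa(v,v')\,(g(v')-g(v))\,\gamma(dv').
\]
The measurable kernel satisfies $0<\kappa_0\le\kappa\le\kappa_1$ and $\int\kappa(v,v')\gamma(dv')=\int\kappa(v',v)\gamma(dv')$.
\end{ass}

\begin{ass}[FP]
The measure $\gamma$ is the standard Gaussian and $\cS=\Delta_v-v\cdot\nabla_v$.
\end{ass}

The following condition on the weight is in force throughout.

\begin{ass}[$\sigma$1]
$0\le\sigma\in L^\infty(\T^d)$, and $\sigma\ge c_\sigma>0$ on an open ball $B$.
\end{ass}

Write $P_tg$ for the solution with initial value $g$, put $\|g\|_\osc=\operatorname{ess\,sup}g-\operatorname{ess\,inf}g$, and define
\[
\xi(t)=\sup\{\Var_\mu(P_tg):\|g\|_\osc\le1\}.
\]
For (FP) with non-smooth $\sigma$, a solution means any weak limit of the solutions for mollified weights, and the supremum also runs over these limits; see Section~\ref{s2}.

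Exponential decay for \eqref{eq} is well studied. For the linear Boltzmann equation it is equivalent to a \emph{geometric control condition}: every trajectory must be uniformly exposed to $\sigma$. This is due to Bernard and Salvarani \cite{BS1} and, in greater generality, to Han-Kwan and L\'eautaud \cite{HL}. Evans and Moyano \cite{EM} gave constructive rates. Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM} proved quantitative exponential decay under control conditions for both (B) and (FP).

The control condition fails as soon as a strip of straight lines avoids the support of $\sigma$. Bernard and Salvarani \cite{BS2} showed that the $L^2$-decay can then be no faster than $t^{-1/2}$. On the basis of simulations, De Vuyst and Salvarani \cite{DS} suggested that this rate is attained whenever the support contains a ball. A polynomial rate is also stated as an expectation in \cite[Figure~1]{DHHM}. To our knowledge, no upper bound on the rate has been proved in this situation. The algebraic rates in \cite{Be,LM} concern other mechanisms, namely boundary conditions and degeneracy in the velocity.

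We have two aims. The first is to prove the predicted rate for (B), and to express it through the exposure of free trajectories,
\[
\theta_t(x,v)=\int_0^t\sigma(x-rv)\,dr,\qquad G_0(t)=\mu(\theta_t\le1).
\]
Call $G:[1,\infty)\to(0,\infty)$ \emph{admissible} if it is nonincreasing and $\sup_tG(t)/G(2t)<\infty$.

\begin{thm}\label{thmB}
Assume (B) and ($\sigma$1). Then there is $C<\infty$ such that
\[
\xi(t)\le C/t\qquad\text{for all }t\ge1.
\]
More precisely, $G_0(t)=O(1/t)$, there is $c>0$ with $\xi(t)\ge cG_0(t)$ for large $t$, and $\xi=O(G)$ for every admissible $G\ge G_0$.
\end{thm}

The second aim is to prove the same rate for (FP). This is harder, because arbitrarily small kicks at the edge of a free strip can turn a particle back into the strip. We consider three classes of weights.

\begin{ass}[$\sigma$2]
$\sigma\in C^\infty(\T^d)$.
\end{ass}
\begin{ass}[$\sigma$3]
$\sigma$ depends only on $x_1$. This is automatic for $d=1$.
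\end{ass}
\begin{ass}[$\sigma$4]
There is an open set $\omega$ with $C^2$ boundary such that $\sigma\ge c_\sigma$ on $\omega$ and $\sigma=0$ outside $\omega$.
\end{ass}

\begin{thm}\label{thmFP}
Assume (FP) and ($\sigma$1). Then $\xi(t)\le Ct^{-2/3}$ for $t\ge1$. If in addition one of ($\sigma$2), ($\sigma$3), ($\sigma$4) holds, then
\[
\xi(t)\le C/t\qquad\text{for all }t\ge1.
\]
\end{thm}

\begin{remark}\label{rem}
\leavevmode
\begin{enumerate}
\item The rate $1/t$ is optimal for both models. Suppose $\sigma=0$ on a strip $\{k\cdot x\in I\}$, where $k\in\Z^d\setminus\{0\}$ and $I$ is an open arc. Take $g=f_1(k\cdot x)f_2(Tk\cdot v)$, where $f_1$ is a smooth bump supported in $I$ and $f_2$ is a sufficiently narrow smooth bump at $0$. Then $P_tg(x,v)=g(x-tv,v)$ for $t\le T$, so $\xi(T)\ge c/T$. This is the mechanism of \cite{BS2}, which goes back to the free path estimates of \cite{BGW}. Such a strip exists whenever $\sigma$ is supported in a ball of radius less than $1/2$.

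\item Theorem~\ref{thmB} also determines faster algebraic rates. For instance, $\sigma=|\sin\pi x_1|^\alpha$ with $\alpha>0$ gives $\xi(t)\asymp G_0(t)\asymp t^{-1-2/\alpha}$.

\item Assumption ($\sigma$2) places no restriction on the zero set of $\sigma$ or on the order of vanishing. For comparison, the nearly optimal rate for damped waves on the torus in \cite{AL} requires a condition of the form $|\nabla\sigma|\le C\sigma^{1-\varepsilon}$.

\item For (FP) with a general measurable weight and $d\ge2$, we do not know whether $2/3$ can be improved to $1$. We do not treat external potentials.
\end{enumerate}
\end{remark}

\section{Essential m-dissipativity of the operator $L$}\label{s2}

We write $\Pi$ for integration in $v$ against $\gamma$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$.

In case (B), $L$ is a bounded perturbation of $-A$ with a positive gain term. It generates a Markov semigroup with invariant measure $\mu$, and
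\[
-\Pi(g\cS g)=\tfrac12\iint\kappa(v,v')\,|g(v)-g(v')|^2\,d\gamma\,d\gamma\ \ge\ \kappa_0\,\Pi|g-\Pi g|^2 .
\]
In case (FP) we use the commutator argument of Nelson \cite{N}.

\begin{prop}\label{mdiss}
Assume (FP) and let $\sigma\ge0$ be smooth. Then $(L,C_c^\infty(E))$ is essentially m-dissipative on $L^2(\mu)$. Its closure generates a Markov semigroup with invariant measure $\mu$.
\end{prop}

\begin{proof}
Put $\cN=-\cS$ and $M=1+\cN-\Delta_x$. The operator $M$ is self-adjoint with core $C_c^\infty(E)$. Since $\||v|f\|\le C\|(1+\cN)^{1/2}f\|$ and $\cN$ commutes with $\Delta_x$, we have $\|Lf\|\le C\|Mf\|$. For real $f$ in the core, integration by parts gives $(Lf,f)\le0$ and
\begin{align*}
(Lf,Mf)={}&-\mu\big(\sigma(|\nabla_vf|^2+|\cN f|^2+|\nabla_x\nabla_vf|^2)\big)\\
&+\tfrac12\mu(\Delta\sigma\,|\nabla_vf|^2)-\mu(\nabla_xf\cdot\nabla_vf)\ \le\ C_0(f,Mf).
\end{align*}
This bound extends to $D(M)$. If $\alpha>C_0$ and $Mf$ is orthogonal to the range of $\alpha-L$, then
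\[
0=((\alpha-L)f,Mf)\ge(\alpha-C_0)(f,Mf),
\]
so $f=0$. Hence the range is dense.

We have $\mu(Lf)=0$ on the core. An essentially m-dissipative diffusion operator with this property generates a sub-Markovian semigroup \cite[Lemma~1.9]{E}. Finally, $1\in D(M)\subset D(L)$ and $L1=0$.
\end{proof}

For non-smooth $\sigma$, let $\sigma^{(n)}$ be its convolution with a radial mollifier supported in the ball of radius $1/n$. For bounded $g$, the solutions $P_t^{(n)}g$ are uniformly bounded and weakly equicontinuous in $t$. Along a subsequence they converge weakly, for every $t$, to a distributional solution of \eqref{eq}. These are the solutions considered in Theorem~\ref{thmFP}; we do not claim that they are unique. Since the variance is weakly lower semicontinuous, it suffices to prove estimates for $\sigma^{(n)}$ that are uniform in $n$.

From now on $\sigma$ is therefore smooth in case (FP). The constants implicit in $\lesssim$ depend on derivatives of $\sigma$ only where ($\sigma$2) is invoked. They never depend on the solution, on the time $T$, or on the parameters $a,K,R$ below.

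\section{The weak hypocoercivity framework}

The framework of \cite{GW,BG} requires a weak Poincar\'e inequality for the symmetric part of $L$. It fails if $\sigma$ vanishes on a set of positive measure. We prove such an inequality for the symmetric Markov operator $P_T^*P_T$ instead. Discrete-time and time-averaged weak Poincar\'e inequalities have been used before in \cite{ALPW,BSWW}.

\begin{lem}\label{iter}
Let $G$ be admissible. Suppose that for every $\eta>0$ there are $C_\eta,T_\eta$ such that
\begin{equation}\label{WP}
\Var_\mu(P_Tg)\le\eta\Var_\mu(g)+C_\eta G(T)\|g\|_\osc^2,\qquad T\ge T_\eta,\quad g\in L^\infty(\mu).
\end{equation}
Then $\xi(t)\le CG(t)$ for $t\ge1$. If \eqref{WP} is known only for $T\le T'$, the conclusion holds for $t\le T'$ with the same constant.
\end{lem}

\begin{proof}
Let $G(t)\le C_1G(2t)$ and $\eta=1/(2C_1)$. Apply \eqref{WP} to $P_Tg$, using $\|P_Tg\|_\osc\le\|g\|_\osc$. This gives
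\[
\frac{\xi(2T)}{G(2T)}\le\frac12\,\frac{\xi(T)}{G(T)}+C_1C_\eta .
\]
Iterate, starting from $\xi\le1$ on $[1,2T_\eta]$.
\end{proof}

By scaling and resolvent approximation, it suffices to prove \eqref{WP} for real $g\in D(L)$ with $\mu(g)=0$ and $\|g\|_\osc\le1$. Fix such a $g$ and set
\[
g_t=P_tg,\qquad Q=\Var_\mu(g)\le1,\qquad \lambda=dt\otimes\mu\ \text{ on }[0,T]\times E .
\]
Let $\Gamma=|g_t-\Pi g_t|^2$ in case (B) and $\Gamma=|\nabla_vg_t|^2$ in case (FP). The energy identity and the Gaussian Poincar\'e inequality give
\begin{equation}\label{energy}
\int_0^\infty\mu(\sigma\Gamma)\,dt\lesssim Q,\qquad \Pi|g_t-\Pi g_t|^2\le\Pi\Gamma .
\end{equation}

Choose $0\le\phi_B\in C_c^\infty(B)$ with integral one, and define
\[
m(t)=\mu(\phi_Bg_t),\qquad h=g_t-m(t).
\]
Then $|h|\le1$ and $\Var_\mu(g_t)\le\|h(t)\|^2\lesssim Q$. As the variance is nonincreasing in time,
\begin{equation}\label{goal}
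T\Var_\mu(g_T)\le\lambda(h^2)\lesssim TQ .
\end{equation}
Our task is to improve the second inequality. We begin on $B$, with the moment argument of \cite{AAMN}.

\begin{lem}\label{local}
$\displaystyle\int_0^\infty\big(m'(t)^2+\mu(\one_Bh^2)\big)\,dt\lesssim Q$.
\end{lem}

\begin{proof}
Put $\rho=\Pi g_t$ and $g^\perp=g_t-\rho$. Testing \eqref{eq} with $1$ and $v$ gives
\begin{gather*}
\partial_t\rho+\operatorname{div}\Pi(vg^\perp)=0,\\
\partial_t\Pi(vg^\perp)+\Pi(v_1^2)\nabla\rho+\operatorname{div}\Pi(v\otimes v\,g^\perp)=\sigma\,\Pi\big((\cS^*v)g^\perp\big).
\end{gather*}
The first identity yields $m'^2\lesssim\mu(\sigma\Gamma)$. For a time interval $I$ of length one, the two identities together yield
\[
\|\nabla_{t,x}\rho\|_{H^{-1}(I\times B)}^2\lesssim\int_I\mu(\sigma\Gamma)\,dt .
\]
On a bounded connected Lipschitz domain, the $L^2$-distance of a function from its mean is bounded by a constant times the $H^{-1}$-norm of its gradient \cite{Ne}. So $\rho$, and hence $m$, is close to a constant in $L^2(I\times B)$, with squared error $\lesssim\int_I\mu(\sigma\Gamma)\,dt$. Sum over $I$ and use \eqref{energy}.
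\end{proof}

The next estimate transports this information. Put $D\varphi=\varphi$ in case (B) and $D\varphi=\nabla_v\varphi$ in case (FP).

\begin{lem}
Let $\varphi(x,v)$ be locally Lipschitz, with $\varphi$, $A\varphi$ and $D\varphi$ bounded. Then
\begin{equation}\label{M}
|\lambda(h^2A\varphi)|\lesssim Q\|\varphi\|_\infty+Q^{1/2}\lambda(\sigma h^2|D\varphi|^2)^{1/2}+Q^{1/2}\Big(\int_0^T\mu(|\varphi h|)^2\,dt\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\frac{d}{dt}\mu(\varphi h^2)=\mu(h^2A\varphi)+2\mu(\sigma\varphi h\,\cS h)-2m'\mu(\varphi h).
\]
In case (FP) the middle term means $-2\mu(\sigma\varphi\Gamma+\sigma h\nabla_vh\cdot\nabla_v\varphi)$, and the identity extends from the core to $D(L)$ by Proposition~\ref{mdiss}. In case (B) we have $\Pi|\cS h|^2\lesssim\Pi\Gamma$. Integrate in time, and use \eqref{energy} and Lemma~\ref{local}.
\end{proof}

Choose a real trigonometric polynomial $q(x)$ with mean one and $q\le C\one_B$. One is obtained by approximating a continuous function that has positive mean and is negative outside $B$. Let $F\subset\Z^d\setminus\{0\}$ be the finite set of its nonzero frequencies.

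Throughout, $\zeta$ denotes the function that is $0$ on $(-\infty,1]$, $1$ on $[2,\infty)$, and linear in between. Set
\[
|v|_F=\min_{k\in F}|k\cdot v|,\qquad
\chi_a=\prod_{k\in F}\zeta\Big(\frac{|k\cdot v|}a\Big),\qquad
\varphi_0=\sum_{k\in F}\frac{\hat q_k\,e^{2\pi ik\cdot x}}{2\pi i\,k\cdot v}.
\]
Then $A\varphi_0=q-1$ wherever $|v|_F>0$.

\begin{lem}\label{sigmah}
$\lambda(\sigma h^2)\lesssim Q$.
\end{lem}

\begin{proof}
Fix $a$ with $\gamma(\chi_a=1)>0$, and let $X=\lambda(\chi_a^2h^2)$. By \eqref{energy} we have $\Pi h^2\lesssim\Pi\Gamma+\Pi(\chi_a^2h^2)$, so $\lambda(\sigma h^2)\lesssim Q+X$. Now apply \eqref{M} to $\chi_a^2\varphi_0$. Since $\lambda(q\chi_a^2h^2)\le CQ$ by Lemma~\ref{local}, we get $X\lesssim Q+Q^{1/2}(Q+X)^{1/2}$. Hence $X\lesssim Q$.
\end{proof}

\section{Weak hypocoercivity for the linear Boltzmann equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{The exposure.} For each choice of $\gamma$ we have $\gamma(|k\cdot v|\le a)\lesssim a$, uniformly in $k\in\Z^d\setminus\{0\}$. By Parseval's identity,
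\[
\Var_\mu(\theta_t)\lesssim\sum_{k\ne0}|\hat\sigma_k|^2\,\Pi\min\big(t^2,(k\cdot v)^{-2}\big)\lesssim t .
\]
Since $\mu(\theta_t)=t\int\s\!igma\,dx$, Chebyshev's inequality gives $\mu(e^{-\theta_t})\lesssim1/t$. In particular $G_0(t)\lesssim1/t$.

\emph{Upper bound.} Let $K\ge1$ and $1\le\tau\le T/2$. We have
\[
(\partial_t+A+K\sigma)h=\sigma S-m',\qquad S=\cS h+Kh,
\]
and $\lambda(\sigma S^2)\lesssim K^2Q$ by Lemma~\ref{sigmah}. For $t\in[\tau,T]$, Duhamel's formula reads
\begin{align*}
h(t,x,v)={}&e^{-K\theta_\tau}h(t-\tau,x-\tau v,v)+\int_0^\tau e^{-K\theta_r}(\sigma S)(t-r,x-rv,v)\,dr\\
&-\int_0^\tau e^{-K\theta_r}m'(t-r)\,dr .
\end{align*}
We bound the squared norm of each term in $L^2([\tau,T]\times E,\lambda)$.

Splitting according to whether $\theta_\tau\le1$, the first is $\lesssim T(e^{-2K}Q+G_0(\tau))$.

For the second, use the Cauchy--Schwarz inequality along each line together with $\int_0^\tau e^{-2K\theta_r}\sigma(x-rv)\,dr\le1$. This gives the bound $\tau\lambda(\sigma S^2)\lesssim\tau K^2Q$.

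For the third, we have $\|e^{-K\theta_r}\|\lesssim r^{-1/2}$. Young's convolution inequality and Lemma~\ref{local} give the bound $\lesssim\tau Q$.

Altogether,
\[
\Var_\mu(g_T)\lesssim\big(e^{-2K}+K^2\tau/T\big)Q+G_0(\tau).
\]
Given $\eta$, first choose $K$ large and then take $\tau/T$ to be a small constant. This proves \eqref{WP} for every admissible $G\ge G_0$, and Lemma~\ref{iter} applies.

\emph{Lower bound.} Let $W=\{\theta_t\le1\}$, and let $g$ be the indicator function of $\{(x-tv,v):(x,v)\in W\}$. The loss rate is at most $\kappa_1\sigma$ and the gain term is positive, so $P_tg\ge e^{-\kappa_1}$ on $W$. Moreover $\mu(P_tg)=\mu(W)=G_0(t)\to0$. Therefore $\Var_\mu(P_tg)\gtrsim G_0(t)$ for large $t$.
\end{proof}

\section{Weak hypocoercivity for the Fokker--Planck equation}

We now assume (FP). In view of Lemma~\ref{sigmah}, we only need $q\le C\sigma$ from here on. Under ($\sigma$3) we use this freedom to choose $q=q(x_1)$, so that $F\subset\Z e_1$.

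\subsection{Non-resonant velocities}

In one dimension, $\sup_r f(r)^2e^{-r^2/2}\lesssim\int(f^2+f'^2)e^{-r^2/2}\,dr$. Apply this on lines in velocity space parallel to $k$. By \eqref{energy} and Lemma~\ref{sigmah},
\begin{equation}\label{line}
\lambda\big(\sigma h^2f(k\cdot v)\big)\lesssim Q\,\|f\|_{L^1(\R)}
\end{equation}
for $f\ge0$ and each fixed $k\ne0$.

\begin{lem}\label{crude}
For $0<a\le1$ we have $\lambda(h^2\one_{|v|_F\ge a})\lesssim Qa^{-3/2}$.
\end{lem}

\begin{proof}
Take $\varphi=\chi_a^2\varphi_0$ and $X=\lambda(\chi_a^2h^2)$. Then
\[
|\varphi|\lesssim a^{-1},\qquad
|\nabla_v\varphi|^2\lesssim a^{-2}\sum_{k\in F}(a+|k\cdot v|)^{-2},\qquad
\|\chi_a\varphi_0\|^2\lesssim a^{-1}.
\]
So \eqref{M} and \eqref{line} give $X\lesssim Qa^{-3/2}+(QX/a)^{1/2}$. Absorb the last term and replace $a$ by $a/2$.
\end{proof}

Since $\gamma(|v|_F<a)\lesssim a$ and $|h|\le1$, the choice $a=RT^{-2/3}$ in \eqref{goal} yields
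\begin{equation}\label{twothirds}
\Var_\mu(g_T)\lesssim R^{-3/2}Q+RT^{-2/3}.
\end{equation}
To reach the rate $1/t$, we must control the mass at velocities with $1/T\ll|v|_F\ll T^{-2/3}$.

\subsection{The flux through hyperplanes}\label{flux}

Assume ($\sigma$2) or ($\sigma$3), and let $T$ be large. Fix a primitive $k\in\Z^d$ that has a multiple in $F$, and put
\[
s=k\cdot x\in\T,\qquad u=k\cdot v .
\]
For $j\in\Z^d$, let $\sigma_j(s)$ be the mean of $\sigma(x)e^{-2\pi ij\cdot x}$ over the hyperplane $\{k\cdot x=s\}$. Set $\sigma_*=\sigma_0+T^{-4}$, so that $|\sigma_j|+T^{-4}\le\sigma_*$. We use the parameters
\[
\varepsilon=\frac1{10(2d+1)},\qquad \Lambda=T^\varepsilon,\qquad b=T^{-2/5}\Lambda^{-d},
\qquad\text{so that}\quad \Lambda^{d+1}/b=T^{1/2}.
\]

Under ($\sigma$2), choose a shortest representative of each nonzero class of $\Z^d/\Z k$, and let $\cJ$ consist of those of length at most $\Lambda$. Under ($\sigma$3), let $\cJ=\emptyset$. In both cases
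\begin{equation}\label{trunc}
\Big\|\sigma-\sigma_*-\sum_{j\in\cJ}\sigma_j(s)e^{2\pi ij\cdot x}\Big\|_\infty\lesssim T^{-4},
\end{equation}
because the omitted Fourier modes of $\sigma$ have length greater than $\Lambda$. Under ($\sigma$2), each $C^n$-norm of $\sigma_j$ is bounded uniformly in $j\in\cJ\cup\{0\}$. Indeed, $\sigma_j=\sum_l\hat\sigma_{j+lk}e^{2\pi ils}$ and $|lk|\le2|j+lk|$.

Let $j^\perp$ be the component of $j$ orthogonal to $k$. For $j\in\cJ$ we have $|j^\perp|\ge1/|k|$. Define the cutoffs
\[
\beta(v)=\prod_{j\in\cJ}\zeta\Big(\frac{|j^\perp\cdot v|}b\Big)^2,\qquad
\nu_a(u)=\zeta\Big(\frac{2|u|}a\Big)\Big(1-\zeta\Big(\frac{|u|}{2a}\Big)\Big).
\]
The function $\beta$ is constant in the direction $k$. The function $\nu_a$ equals $1$ for $a\le|u|\le2a$ and is supported in $a/2\le|u|\le4a$.

In the rest of this subsection, all velocity scales lie in $[T^{-1},T^{-1/2}]$. For such a scale $a$,
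\begin{equation}\label{beta}
|\nabla\beta|\lesssim\beta^{1/2}/a,\qquad\gamma(|u|\le a,\ \beta\ne1)\lesssim aT^{-2/5}.
\end{equation}
Moreover $\Lambda a/b\to0$. So on $\{\nu_a\beta>0\}$ we have $|j\cdot v|\ge b/2$ for $j\in\cJ$ and for $j\in F\setminus\Z k$. In particular, $|v|_F\ge a/2$ there.

If $\varphi$ is supported in $\{|u|\le4a\}$, then $\|\varphi\|^2\lesssim a\|\varphi\|_\infty^2$, and \eqref{M} becomes
\begin{equation}\label{M1}
|\lambda(h^2A\varphi)|\lesssim Q(aT)^{1/2}\|\varphi\|_\infty+Q^{1/2}\lambda(\sigma h^2|\nabla_v\varphi|^2)^{1/2}.
\end{equation}
Together with \eqref{line} and $a\le T^{-1/2}$, this gives
\begin{equation}\label{M2}
|\lambda(h^2A\varphi)|\lesssim Qa^{-1/2}\big(\|\varphi\|_\infty+a\|\nabla_v\varphi\|_\infty\big).
\end{equation}

The central quantity is the \emph{flux} $\Phi_a\ge0$, defined by
\[
\int_\T\Phi_af\,ds=\lambda\big(h^2|u|\nu_a\beta f(s)\big).
\]

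\begin{lem}\label{supflux}
$\|\Phi_a\|_\infty\lesssim Qa^{-1/2}$.
\end{lem}

\begin{proof}
Lemma~\ref{crude} gives $\int\Phi_a\lesssim Qa^{-1/2}$. Given a bounded probability density $f$ on $\T$, choose $w$ with $w'=f-1$ and $|w|\le1$. Applying \eqref{M2} to $\varphi=w(s)\sgn(u)\nu_a\beta$ bounds $\int\Phi_a(f-1)\,ds$ by a constant times $Qa^{-1/2}$. Take the supremum over $f$.
\end{proof}

We want to remove the factor $a^{-1/2}$ for $a$ close to $1/T$. To this end we measure distance by $dy=\sigma_*\,ds$. In this coordinate, a particle of speed $a$ has its velocity changed by order $a$ over a distance $a^3$.

The variable $y$ ranges over a circle of length at least $\int\sigma\,dx$. On this circle let
\[
\cR_a=(1-a^6\partial_y^2)^{-1},\qquad\psi_a=\cR_a(1/\sigma_*).
\]
The operator $\cR_a$ is convolution with the periodization of $e^{-|y|/a^3}/(2a^3)$. Consequently
\begin{equation}\label{psi}
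\begin{gathered}
\psi_a(s)\lesssim a^{-3}\int_\T e^{-\operatorname{dist}(y(s),y(s'))/a^3}\,ds'\le a^{-3},\qquad \int_\T\sigma_*\psi_a\,ds=1,\\
|\partial_y\cR_af|\le a^{-3}\cR_af\quad\text{for }f\ge0,\qquad\qquad
\cR_a\psi_{a'}\le2\psi_a\quad\text{for }a'\le a/2 .
\end{gathered}
\end{equation}
The last bound follows from $\cR_a\cR_{a'}=(a^6\cR_a-a'^6\cR_{a'})/(a^6-a'^6)$.

\begin{lem}\label{weights}
Under ($\sigma$2) we have $\sigma_*\psi_a\lesssim T^\varepsilon$ and $\int_\T|(\sigma_j\psi_a)'|\,ds\lesssim T^\varepsilon$ for $j\in\cJ$.
\end{lem}

\begin{proof}
Fix an integer $n\ge9/\varepsilon$. Taylor's formula and the equivalence of norms on polynomials of degree less than $n$ show that
\[
\int_I\sigma_*\ge c|I|\sigma_*(s)-C|I|^{n+1}
\]
for every arc $I$ with endpoint $s$. As $\sigma_*\ge T^{-4}$, the first term dominates when $|I|\le c'T^{-4/n}$. For longer arcs we use monotonicity in $I$. Therefore
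\[
\operatorname{dist}(y(s),y(s'))\gtrsim T^{-4/n}\sigma_*(s)\operatorname{dist}(s,s'),
\]
and \eqref{psi} gives $\sigma_*\psi_a\lesssim T^{4/n}$.

Next, a real function $f$ with bounded $C^n$-norm satisfies
\begin{equation}\label{logvar}
\int_\T\frac{|f'|}{|f|+T^{-4}}\,ds\lesssim T^{4/n}\log T .
\end{equation}
To see this, divide $\T$ into $O(T^{4/n})$ arcs on each of which a Taylor polynomial $p$ of degree less than $n$ satisfies $|f-p|\le T^{-4}/2$ and $|f'-p'|\lesssim T^{-4+4/n}$. Since $|p|$ has at most $2n$ intervals of monotonicity, each arc contributes $O(\log T)$.

Applying \eqref{logvar} to real and imaginary parts bounds $\int|\sigma_j'|/\sigma_*$. It also bounds the total variation of $\log\sigma_*$.

Finally, $\psi_a-a^6\partial_y^2\psi_a=1/\sigma_*$. Hence $1/\sigma_*\ge\psi_a$ at local maxima of $\psi_a$, and $1/\sigma_*\le\psi_a$ at local minima. The total variation of $\log\psi_a$ is the supremum of its variation along alternating local maxima and minima, so it is at most that of $\log\sigma_*$. The second claim now follows from
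\[
|(\sigma_j\psi_a)'|\le\sigma_*\psi_a\Big(\frac{|\sigma_j'|}{\sigma_*}+\frac{|\psi_a'|}{\psi_a}\Big).\qedhere
\]
\end{proof}

The fast motion parallel to the hyperplanes lets us replace $\sigma$ by its average.

\begin{lem}\label{hom}
For $a,a'\in[T^{-1},T^{-1/2}]$,
\[
a\,\big|\lambda\big(h^2\psi_{a'}(\sigma-\sigma_*)\nu_a\beta\big)\big|\lesssim Q(aT)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\psi_{a'}\lesssim T^3$ and $\lambda(h^2)\lesssim TQ$, the remainder in \eqref{trunc} contributes $O(aQ)$. This settles the case ($\sigma$3). Under ($\sigma$2), take
\[
\varphi=\nu_a\beta\sum_{j\in\cJ}\frac{\sigma_j\psi_{a'}\,e^{2\pi ij\cdot x}}{2\pi i\,j\cdot v}.
\]
Then
\[
A\varphi=\nu_a\beta\,\psi_{a'}\sum_{j\in\cJ}\sigma_je^{2\pi ij\cdot x}
+u\,\nu_a\beta\sum_{j\in\cJ}\frac{(\sigma_j\psi_{a'})'\,e^{2\pi ij\cdot x}}{2\pi i\,j\cdot v}.
\]
By Lemma~\ref{weights} and \eqref{beta},
\[
|\varphi|+a|\nabla_v\varphi|\lesssim\Lambda^dT^\varepsilon/b=T^{1/2}.
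\]
So \eqref{M2} gives $|\lambda(h^2A\varphi)|\lesssim QT^{1/2}a^{-1/2}$. The integral of the second sum against $h^2\lambda$ is at most a constant times
\[
b^{-1}\sum_{j\in\cJ}\int_\T|(\sigma_j\psi_{a'})'|\,\Phi_a\,ds\lesssim QT^{1/2}a^{-1/2},
\]
by Lemmas~\ref{supflux} and~\ref{weights}. Subtract and multiply by $a$.
\end{proof}

\begin{prop}\label{key}
For $T^{-1}\le a\le a_0:=T^{-3/5}$ we have $\int_\T\Phi_a\,ds\lesssim Q(aT)^{3/4}$.
\end{prop}

\begin{proof}
Let $K\ge4$ be a constant, to be fixed below, and let $T$ be so large that $K^2a_0\le T^{-1/2}$. Put
\[
N(a)=a\,\lambda\big(\sigma\psi_a\beta h^2\one_{|u|\le4a}\big).
\]

\emph{Step 1: transport.} We claim that, for $f=1$ and for $f=\sigma_*\psi_{a/K}$,
\begin{equation}\label{transport}
\int_\T\Phi_af\,ds\lesssim Q(aT)^{1/2}+N(a).
\end{equation}
Let $\tilde\psi=\cR_a(f/\sigma_*)$ and $w=-a^6\partial_y\tilde\psi$. By \eqref{psi},
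\[
\tilde\psi\le2\psi_a,\qquad w'(s)=f-\sigma_*\tilde\psi,\qquad|w|\le2a^3\psi_a\lesssim1 .
\]
The multiplier $\varphi=w(s)\sgn(u)\nu_a\beta$ satisfies
\[
A\varphi=|u|\nu_a\beta\,(f-\sigma_*\tilde\psi),\qquad
|\nabla_v\varphi|^2\lesssim a\psi_a\beta\,\one_{|u|\le4a}.
\]
Hence \eqref{M1} gives
\[
\int_\T\Phi_af\,ds\lesssim\int_\T\Phi_a\sigma_*\psi_a\,ds+Q(aT)^{1/2}+(QN(a))^{1/2}.
\]
The first term on the right is at most $4a\lambda(h^2\sigma_*\psi_a\nu_a\beta)$. By Lemma~\ref{hom} this is $\lesssim N(a)+Q(aT)^{1/2}$, which proves \eqref{transport}.

\emph{Step 2: diffusion.} On a line in velocity space parallel to $k$, the factor $\sigma\psi_a\beta$ is constant. For $|u|\le2Ka$ the Gaussian density on this line is comparable to a constant. The one-dimensional Sobolev inequality gives
\[
\int_{|u|\le4a}h^2\,du\lesssim K^{-1}\int_{Ka\le|u|\le2Ka}h^2\,du+Ka^2\int_{|u|\le2Ka}|\partial_uh|^2\,du .
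\]
Multiply by $a\sigma\psi_a\beta$ and integrate. Using $a^3\psi_a\lesssim1$, then \eqref{energy}, and then Lemma~\ref{hom} at velocity scale $Ka$, we obtain
\begin{equation}\label{diffusion}
\begin{aligned}
N(a)&\lesssim KQ+K^{-2}\,Ka\,\lambda(\sigma\psi_a\nu_{Ka}\beta h^2)\\
&\lesssim KQ(aT)^{1/2}+K^{-2}\int_\T\Phi_{Ka}\,\sigma_*\psi_a\,ds .
\end{aligned}
\end{equation}

\emph{Step 3: iteration over scales.} Let $N^*$ be the supremum of $N(a)(aT)^{-3/4}$ over $T^{-1}\le a\le Ka_0$. It is finite because $h$ is bounded.

For $a\ge a_0$ we have $a^{-1/2}\le(aT)^{3/4}$. So \eqref{diffusion}, Lemma~\ref{supflux} and $\int\sigma_*\psi_a=1$ give $N(a)\lesssim KQ(aT)^{3/4}$.

For $a\le a_0$, insert \eqref{transport} at scale $Ka$ into \eqref{diffusion}. This gives
\[
N(a)\lesssim KQ(aT)^{1/2}+K^{-2}N(Ka).
\]
Thus $N^*\le C_2KQ+C_2K^{-5/4}N^*$, with $C_2$ independent of $K$. Fixing $K$ large gives $N^*\lesssim Q$. Now apply \eqref{transport} with $f=1$.
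\end{proof}

\subsection{Weights bounded below on their support}\label{obst}

Under ($\sigma$4), averaging is replaced by a bound on the flux into $\omega$. Trace estimates for kinetic equations are discussed in \cite{AAMN,Si}; we prove the weighted version that we need.

Choose $\ell\in C^2(\T^d)$ and $\ell_1>0$ such that $\{|\ell|\le\ell_1\}$ is a collar of $\partial\omega$ on which $\ell$ is the signed distance, and $\omega=\{\ell>0\}$. Put $\delta=T^{-6}$. For $n\ge T^6$ and $T$ large, the mollified weight satisfies
\[
\sigma\gtrsim1\ \text{ on }\omega,\qquad\sigma=0\ \text{ on }\{\ell<-\delta\}.
\]
In particular $\lambda(\one_\omega h^2)\lesssim Q$ by Lemma~\ref{sigmah}. In this subsection we write
\[
u=v\cdot\nabla\ell,\qquad p(v)=(1+|v|^2)^{-2}.
\]

\begin{lem}\label{trace}
$\delta^{-1}\lambda\big(h^2p\,|u|\,\one_{\delta\le\ell\le2\delta}\big)\lesssim Q+T\delta^{2/3}$.
\end{lem}

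\begin{proof}
Let $K\ge2$ and $\ell_0=\frac12\min(\ell_1,K^{-3})$, and let $T$ be so large that $2\delta\le\ell_0$. Put $c(\ell)=\zeta(\ell/\delta)(1-\zeta(\ell/\ell_0))$ and $r=\ell/|u|^3$. For $i\in\{1,K\}$ define
\begin{align*}
\varphi_i&=p\,c(\ell)\sgn(u)\,(1-\zeta(i^3r)),\\
H_i&=\lambda\big(h^2p\,c(\ell)\,u^{-2}\,\one_{1\le i^3r\le2}\big),\\
\Xi_i&=\delta^{-1}\lambda\big(h^2p\,|u|\,\one_{\delta\le\ell\le2\delta}\,(1-\zeta(i^3r))\big).
\end{align*}
These are finite because $\ell\ge\delta$ on all supports, and $\Xi_K\le\Xi_1$. We compute
\[
A\varphi_i=p\,c'(\ell)\,|u|\,(1-\zeta(i^3r))-i^3p\,c(\ell)\,\one_{1\le i^3r\le2}\Big(\frac1{u^2}-\frac{3r\,Au}{|u|}\Big).
\]
Since $|Au|\lesssim|v|^2$, we have $p|Au|/|u|\lesssim pu^{-2}+1$. Also
\[
|\nabla_v\varphi_i|\lesssim p\,c(\ell)\big(1+|u|^{-1}\one_{1\le i^3r\le2}\big).
\]
All these functions are supported in $\omega$, where $h^2$ has $\lambda$-mass $O(Q)$. Hence \eqref{M} gives
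\[
|\Xi_i-i^3H_i|\le CH_i+C_KQ,
\]
with $C$ independent of $K$. For large $K$ it follows that
\[
\Xi_1\lesssim H_1+C_KQ,\qquad H_K\lesssim K^{-3}H_1+C_KQ .
\]

On the other hand, fix $x$ with $\delta\le\ell\le2\ell_0$, and consider a line in velocity space parallel to $\nabla\ell$. For $|u|\le K\ell^{1/3}\le1$, both $p$ and the Gaussian density are comparable to constants on this line, and
\[
\int_{1\le r\le2}h^2\,du\lesssim K^{-1}\int_{1\le K^3r\le2}h^2\,du+K\ell^{2/3}\int_{|u|\le K\ell^{1/3}}|\partial_uh|^2\,du .
\]
Now $\ell^{-2/3}\asymp u^{-2}$ on $\{1\le r\le2\}$ and $\ell^{-2/3}\asymp K^2u^{-2}$ on $\{1\le K^3r\le2\}$. Multiplying by $c(\ell)\ell^{-2/3}$ and integrating therefore gives
\[
H_1\lesssim KH_K+KQ\lesssim K^{-2}H_1+C_KQ .
\]
Fixing $K$ large, we get $H_1\lesssim Q$ and hence $\Xi_1\lesssim Q$.

Finally, on the layer $\delta\le\ell\le2\delta$ we have $\zeta(r)=0$ unless $|u|^3\le2\delta$. As $|h|\le1$, those velocities contribute $O(T\delta^{2/3})$.
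\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFP}]
Let $R\ge1$ be a constant and let $T$ be large. Inequality \eqref{twothirds} is \eqref{WP} with $G(t)=t^{-2/3}$, so the first claim follows from Lemma~\ref{iter}.

\emph{Cases ($\sigma$2) and ($\sigma$3).} By Lemma~\ref{crude}, the region $|v|_F\ge a_0$ contributes $O(QT^{9/10})$ to $\lambda(h^2)$. Every other velocity satisfies $|u|<a_0$ for one of the finitely many primitive vectors $k$ of Subsection~\ref{flux}. For each such $k$ we distinguish three regions.

The region $|u|\le R/T$ contributes $O(R)$. By \eqref{beta}, the region $\{|u|\le a_0,\ \beta\ne1\}$ contributes $O(Ta_0T^{-2/5})=O(1)$. The rest is covered by the sets $\{a\le|u|\le2a,\ \beta=1\}$ with $a=2^iR/T\le a_0$. By Proposition~\ref{key}, each of these contributes at most
\[
a^{-1}\int_\T\Phi_a\,ds\lesssim TQ\,(aT)^{-1/4}.
\]
Summing and using \eqref{goal}, we get
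\[
\Var_\mu(g_T)\lesssim\big(R^{-1/4}+T^{-1/10}\big)Q+R/T .
\]
This is \eqref{WP} with $G(t)=1/t$. Under ($\sigma$3) no derivative of $\sigma$ was used, so the bound is uniform in the mollification.

\emph{Case ($\sigma$4).} With the notation of Subsection~\ref{obst}, let
\[
\chi=\prod_{k\in F}\zeta\Big(\frac{Tp(v)\,|k\cdot v|}R\Big),\qquad
\varphi=(1-\zeta(\ell/\delta))\,\chi^2\varphi_0 .
\]
Then $\gamma(\chi\ne1)\lesssim R/T$, and
\[
|\chi\varphi_0|\lesssim Tp/R,\qquad\|\chi\varphi_0\|^2\lesssim T/R,\qquad|\nabla_v\varphi|\lesssim T^2 .
\]
Moreover,
\[
A\varphi=(1-\zeta(\ell/\delta))\,\chi^2(q-1)-\delta^{-1}\one_{\delta\le\ell\le2\delta}\,u\,\chi^2\varphi_0 .
\]
The product $\sigma\nabla_v\varphi$ is supported in $\{-\delta\le\ell\le2\delta\}$, so $\lambda(\sigma h^2|\nabla_v\varphi|^2)\lesssim T^5\delta\le1$. Now \eqref{M} and Lemmas~\ref{sigmah} and~\ref{trace} give
\[
\lambda\big((1-\zeta(\ell/\delta))\chi^2h^2\big)\lesssim Q+\frac TR\big(Q+T\delta^{2/3}\big)+1+\frac{TQ}{R^{1/2}} .
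\]
The remaining part of $\lambda(h^2)$ lies in $\omega$ or in $\{\chi\ne1\}$, and is $O(Q+R)$. Therefore
\[
\Var_\mu(g_T)\lesssim R^{-1/2}Q+R/T .
\]
This is \eqref{WP} with $G(t)=1/t$ for the weight $\sigma^{(n)}$ and all $T\le n^{1/6}$, with constants independent of $n$. Apply Lemma~\ref{iter} and let $n\to\infty$.
\end{proof}

\section{Applications}

We assume that the hypotheses of Theorem~\ref{thmB}, or those of the second statement of Theorem~\ref{thmFP}, are satisfied.

\subsection{The Cauchy problem in $L^p$}

The adjoint of $L$ is again of the form \eqref{eq} after the reflection $v\mapsto-v$, so $P_t^*$ obeys the same estimate as $P_t$. For bounded $f$ and $g$ with mean zero,
\begin{equation}\label{cov}
|(P_tg,f)|=|(P_{t/2}g,P_{t/2}^*f)|\le Ct^{-1}\|g\|_\osc\|f\|_\osc,\qquad t\ge2 .
\end{equation}
For (FP) with non-smooth weights, this is applied before passing to the limit. Duality gives the $L^1$-rate, and interpolation with $L^\infty$ yields
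\[
\|P_tg-\mu(g)\|_{L^p(\mu)}\le Ct^{-1/p}\|g\|_\osc,\qquad1\le p<\infty .
\]
If $\sigma$ vanishes on a strip, the solutions in Remark~\ref{rem} show that each of these rates is optimal.

\subsection{Langevin dynamics with a localized thermostat}

For smooth $\sigma\ge0$ that is not identically zero, consider
\[
dX_t=V_t\,dt,\qquad dV_t=-\sigma(X_t)V_t\,dt+\sqrt{2\sigma(X_t)}\,dW_t .
\]
Since $\sqrt\sigma$ is Lipschitz, the equation is well posed. The measure $\mu$ is infinitesimally invariant, and hence invariant by Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EK}. By It\^o's formula, the generator of the transition semigroup agrees with $\sigma\cS+A$ on $C_c^\infty(E)$. Proposition~\ref{mdiss} then identifies this semigroup with $P_t^*$.

By \eqref{cov} and the Markov property, the stationary process is strongly mixing with mixing coefficient $O(1/t)$. If the thermostat is switched off on a strip, the coefficient is of exact order $1/t$.

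\end{document}
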